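\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\KK{{\mathcal K}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\WW{{\mathcal W}}
\def\R{{\mathbb R}}
\def\dee{{\mathrm d}}
\def\del{{\partial}}
\def\eps{{\epsilon}}
\def\vt{{\vartheta}}
\def\vk{{\varkappa}}
\def\init{{\mathrm{in}}}

\begin{document}

\title[Relaxation in finite time]{Solutions of the Boltzmann Equation over $\R^3$\\ that Reach a Global Maxwellian in Finite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation for hard spheres in $\R^3$ near a global Maxwellian with small mass. We construct positive solutions, with finite entropy and integrable collision integral, which differ from this Maxwellian up to a prescribed time and coincide with it afterwards. A gas expanding in vacuum can therefore reach its state of maximal entropy, and a solution is not determined by its scattering state. We also show that neither phenomenon occurs for solutions bounded by a global Maxwellian, whatever its mass.
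\end{abstract}

\maketitle

\section{Introduction}

The distribution function $F\equiv F(v,x,t)\ge0$ of a rarefied gas of hard spheres in $\R^3$ obeys the Boltzmann equation
\begin{equation}\label{Boltz}
\del_tF+v\cdot\nabla_xF=\BB(F,F)\,.
\end{equation}
Collisions decrease the function $H[F]=\iint F\ln F\,\dee v\dee x$. When the total mass is finite, transport makes them less and less frequent.

A \textit{global Maxwellian} is a positive solution $\MM$ with finite mass for which both sides of (\ref{Boltz}) vanish. Levermore \cite{Lvrmr} classified these solutions. He showed that exactly one of them, $\MM_{F^\init}$, has the same conserved quantities as a given initial state $F^\init$, and that it minimizes $H$ under these constraints. This led Bardos, Gamba, Golse and Levermore \cite{BGGL} to the following question.

\smallskip
\noindent
\textbf{Problem.} \textit{Does the solution issued from $F^\init$ approach $\MM_{F^\init}$ as $t\to+\infty$, with $H[F(t)]\to H[\MM_{F^\init}]$?}

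\smallskip
They proved that, in a weighted $L^\infty$ neighborhood of a global Maxwellian with small mass, this happens only if $F$ is itself a global Maxwellian. The reason is that the equation can be solved backwards from $t=+\infty$. It is natural to expect the same for every solution with finite entropy. Indeed, the equation has no smoothing effect, and forwards in time a regular solution is unique even among weak solutions \cite{Lions}.

The main result of this paper is that this expectation is false. There are solutions, with $H[F^\init]$ arbitrarily close to its minimum but not equal to it, for which the answer to the Problem is positive. They even reach $\MM_{F^\init}$ in finite time.

\section{Main results}

\subsection{The collision integral and mild solutions}

We write $\BB=\BB_+-\BB_-$, where $\BB_-(f,g)=f\AA(g)$ and
$$
\BB_+(f,g)=\iint_{\mathbb S^2\times\R^3}f(v')g(v'_*)|(v-v_*)\cdot n|\,\dee n\dee v_*\,,\quad
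\AA(g)=2\pi\int_{\R^3}|v-v_*|g(v_*)\,\dee v_*\,.
$$
Here $v'=v-((v-v_*)\cdot n)n$ and $v'_*=v+v_*-v'$. As in \cite{BGGL}, a \textit{mild solution} is a function $F$ such that $F$ and $\BB(F,F)$ are locally integrable and (\ref{Boltz}) holds in integral form along almost every characteristic. The size of a global Maxwellian is measured by
$$
\nu(\MM)=\sup_{y,v}\int_\R\AA(\MM)(v,y+tv,t)\,\dee t\,,
$$
which is finite and proportional to the mass \cite[Lemma 2.2]{BGGL}.

\subsection{Relaxation in finite time}

\begin{Thm}\label{T-Main}
Let $\MM$ be a global Maxwellian with $\nu(\MM)\le10^{-3}$, and let $T,\eps>0$. There exists a mild solution $F$ of (\ref{Boltz}) on $\R^3\times\R^3\times[0,+\infty)$ with the following properties.

\smallskip\noindent
(a) One has $F(t)=\MM(t)$ for all $t\ge T$, while $F(t)\notin L^\infty$ for each $t<T$.

\smallskip\noindent
(b) One has $F\ge\tfrac12\MM$, and $F\le2\MM$ for large $|x-tv|+|v|$. The functions $(1+|x|^2+|v|^2)\BB_\pm(F,F)$ are integrable on $\R^3\times\R^3\times[0,T]$. In particular, $F$ satisfies the local conservation laws of mass, momentum and energy, and $\MM_{F(0)}=\MM$.

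\smallskip\noindent
(c) The function $H[F(t)]$ is continuous, and $H[\MM]<H[F(t)]\le H[\MM]+\eps$ for $t<T$. The entropy inequality, including the dissipation term, holds between any two times.
\end{Thm}

By (b) and (c), $F$ is also a renormalized solution in the sense of DiPerna and Lions \cite{DPL}. Thus weak-strong uniqueness fails backwards in time, even when the strong solution is an equilibrium. The map from initial data to scattering states, shown in \cite{BGGL} to be locally one-to-one in $\MM L^\infty$, is not one-to-one on any entropy neighborhood of $\MM(0)$.

He and Li \cite{HeLi} have extended the scattering theory of \cite{BGGL} to soft potentials without cutoff, for regular solutions. Nonuniqueness \textit{forwards} in time was recently obtained for hard spheres on the torus \cite{OA1,OA2}, from specially constructed initial data. To our knowledge, no example was known of backward nonuniqueness for (\ref{Boltz}), or of a solution reaching equilibrium in finite time.

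\subsection{Solutions bounded by a global Maxwellian}

Some singularity is necessary in Theorem \ref{T-Main}. The next statement is proved for $\beta\le0$, where $\beta$ is the degree of the collision kernel, in \cite[Theorem 2.5]{BGGL}. The case of hard potentials is left open there.

\begin{Thm}\label{T-Uniq}
Let $F_1,F_2$ be mild solutions of (\ref{Boltz}) for $t\ge0$ with $|F_j|\le\MM$, where $\MM$ is any global Maxwellian. If $\|F_1(t)-F_2(t)\|_{L^1}\to0$ as $t\to+\infty$, then $F_1=F_2$.
\end{Thm}

Its short proof is given in the appendix.

\subsection{The mechanism}

The solution in Theorem \ref{T-Main} consists of a slightly depleted Maxwellian and of infinitely many generations of thin beams. The beams of one generation destroy each other in pairs, in devices that we call \textit{annihilators}. Most of the scattered particles refill the Maxwellian. The survivors, and the particles scattered at small angles, leave a large excess on a thin set of trajectories.

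This excess is removed by \textit{absorbers}, which are clouds of particles converging to a small moving ball. We aim the beams so that all the trajectories to be cleaned pass through few such balls. The absorbers are then much lighter than the beams, and they form the next generation. An efficient absorber is so dense that it leaves an excess of its own, which a second, dilute absorber has to remove. The generations disappear at times that accumulate at $T$.

Damping by a bush of focusing beams was used by Chen and Holmer \cite{ChenHolmer} to prove ill-posedness; see \cite{CSZ} for hard spheres. The transverse profile of the annihilators is the Kapchinskij--Vladimirskij distribution \cite{KV} of accelerator physics. Stages of increasing fineness that accumulate at one time are familiar from Depauw's example \cite{Depauw} for the transport equation.

\section{The reversed equation}

\subsection{Notation}

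We replace $F$ by $F(-v,x,T-t)$, and likewise $\MM$. A \textit{line} $z=(y,v)$ is the trajectory $x=y+tv$. Distribution functions are regarded as functions of $(t,z)$, and time integrals are taken along lines. Then $\MM$ does not depend on $t$, and we seek a nontrivial solution of
\begin{equation}\label{Rev}
\del_tF=F\AA(F)-\BB_+(F,F)\,,\qquad0\le t\le T\,,
\end{equation}
with $F(0)=\MM$. Absorbers and annihilators now amplify, and the difficulty is to keep $F$ positive. Translations in $z$ commute with $\AA$ and $\BB_+$. After a translation and a dilation, which preserve $\nu(\MM)$, the temperature $\theta$ of $\MM$ is $1$ and its bulk velocity is $0$ at $(x,t)=(0,0)$.

We write $v=(v_1,v_\perp)$ and call $v_1$ the \textit{speed}. A derivative in $y_1$ or $v_1$ is denoted by $\del_\parallel$. We set $V=1000$ and $\KK=\{|z|\le20V\}$.

All parameters below are fixed powers of a large number $R$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le C'(\ln R)^CY$, with $C'$ depending only on $\MM$ and $T$. Exponents $C$ are absolute. For small parameters, $\alpha\ll\beta$ means that $\alpha$ is at most a sufficiently high power of $\beta$. The smallest parameter is $\varsigma$. All functions supported in $\KK$ are bounded, with their derivatives, by $\varsigma^{-1/10}$, and we omit errors $O(\varsigma^{1/2})$.

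\subsection{Estimates for the collision integral}

At a given point $(t,x)$, set
$$
\rho(f)=\int|f|\,\dee v\,,\qquad\mu(f)=\int\sup_{v_1}|f|\,\dee v_\perp\,,\qquad\CC f(v)=\int\frac{|f(v_*)|\,\dee v_*}{|v_1-v_{*1}|+\varsigma}\,,
$$
$$
\NN(f)=\sup_{\alpha\in\R,\ \beta\in\R^2}\Big|\int f(\alpha+\beta\cdot v_\perp,v_\perp)\,\dee v_\perp\Big|\,.
$$
The last quantity detects cancellations. Bounds on $\mu$ and $\NN$ are uniform in $x$ unless $x$ appears in them.

\begin{Lem}\label{L-Ker}
If $f,g$ are supported in $\KK$ and $|\psi|\le1$, then $\CC f\lesssim\NN(|f|)\le\mu(f)$ and
$$
|\BB_+(f,g)|\lesssim\NN(f)\,\CC g\,,\quad|\AA(f)|\lesssim\langle v\rangle\NN(f)\,,\quad|\BB_+(f,\psi\MM)|\lesssim\MM\min(\NN(f),\CC f)\,.
$$
\end{Lem}

\begin{proof}
The first bound is clear. We use Carleman's representation \cite{Carleman}
\begin{equation}\label{Carl}
\BB_+(f,g)(v)=2\iint f(v+\mathbf a)g(v+\mathbf b)\,\delta_0(\mathbf a\cdot\mathbf b)\,\dee\mathbf a\dee\mathbf b\,.
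\end{equation}
The integral in $\mathbf a$ is at most $\NN(f)/|\mathbf b_1|$, and it is $O(\|f\|_\infty/|\mathbf b|)$. We use the latter bound when $|\mathbf b_1|\le\varsigma$. This also works for $g=\psi\MM$, because $\MM(v+\mathbf b)/\MM(v)=\MM(v+\mathbf a+\mathbf b)/\MM(v+\mathbf a)$ is bounded by a Gaussian in $\mathbf b$. Writing $2\pi|v-v_*|=\int|(v-v_*)\cdot n|\dee n$ and integrating first on the planes normal to $n$ gives the bound on $\AA$. Finally,
\begin{equation}\label{Lin}
\BB_+(f,\MM)=4\pi\theta\MM\int f(v+\mathbf a)e^{d^2/2\theta}\frac{\dee\mathbf a}{|\mathbf a|}\,,
\end{equation}
where $d$, the distance from the bulk velocity to $v+\R\mathbf a$, is bounded.
\end{proof}

Two facts will be used without comment. First, $\int\langle v\rangle\dee t\lesssim1$ over the times when a line meets the spatial support of such an $f$. Second, $|\mathbf a_1\mathbf b_1|\le|\mathbf a_\perp||\mathbf b_\perp|$ in (\ref{Carl}). So if all transverse velocities are close to $v_\perp$, then $\BB_+(f,g)(v)=0$ unless $v_1$ is close to a speed of $f$ or of $g$.

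\subsection{Approximate solutions}

Fix an interval $[s_0,s_1]$, a function $W_0>0$, and functions $U_0,U_1\ge0$ supported in $\KK$. To a pair $X=(A,\Gamma)$ of functions of $(t,z)$ we associate
$$
W=W_0e^{A-\Gamma}\,,\qquad U=U_0e^A+U_1e^{A-A(s_1)}\,,\qquad F=W+U\,,
$$
$$
\Psi(X)=\Big(\int_{s_0}^t\AA(F),\ \int_{s_0}^t\frac{\BB_+(F,F)}W\Big)\,.
$$
If $\Psi(X)=X$, then $F$ is a positive solution of (\ref{Rev}), and we call $X$ a solution with \textit{data} $(W_0,U_0)$. In general, $|\Psi(X)-X|$ is the \textit{residual}. Except in one place, $U_1=0$.

\begin{Def}
A gauge for $X$ with constant $c$ is a bounded function $\omega(t,z)\ge1$, Lipschitz in $z$ and piecewise Lipschitz in $t$, such that
\begin{equation}\label{Gauge}
\int_{s_0}^t\Big(\AA(\omega F)+\frac{\BB_+(\omega F,F)+\omega\BB_+(F,F)}W\Big)\le c\,\omega(t,z)\,.
\end{equation}
We say that $X$ has size at most $P$ if moreover $\omega\le P$, $W\ge\frac13\MM$ and $F\le P\MM+F_1$, with $F_1\ge0$ supported in $\KK$ and $\NN(F_1)\le P$.
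\end{Def}

For instance, $\omega=1$ is a gauge for $\MM$, with constant $3\nu(\MM)$.

\begin{Lem}\label{L-Shadow}
Let $X^0$ have a gauge $\omega$ with constant at most $\frac1{20}$, independent of $t$ if $U_1\ne0$. Assume that its residual is at most $\eps\omega$, with $\eps\sup\omega\le\frac1{200}$. Then there is a solution $X$ with $|X-X^0|\le2\eps\omega$. It has the gauge $\omega$, with constant increased by $O(\eps\sup\omega)$. If $X^0$ is Lipschitz in $z$ and has size at most $P$, then for each derivative $\del$ in $z$
\begin{equation}\label{Reg}
|\del X|\lesssim P^C\Big(1+\|\del\ln(W_0/\MM)\|_\infty+\sup\NN\big(|\del U_0|e^A+|\del U_1|\big)\Big)\,.
\end{equation}
\end{Lem}

\begin{proof}
Use the norm $\|X\|=\sup(|A|+|\Gamma|)/\omega$. A variation $X'$ of $X$ changes $\ln W$ by at most $\omega\|X'\|$, and $\ln F$ by at most twice this amount. By (\ref{Gauge}), $\Psi$ has Lipschitz constant at most $\frac14$ on the ball of radius $2\eps$ about $X^0$, and it preserves this ball.

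For (\ref{Reg}), write $\BB_+(F,F)/W$ as the integral of $\MM_*(F/\MM)'(F/\MM)'_*(\MM/W)$ against the collision kernel, and differentiate. The terms where $\del$ falls on $X$ have norm at most $\frac14\|\del X\|$. The other terms are bounded by the right hand side of (\ref{Reg}), by the proof of Lemma \ref{L-Ker} and the bound $|\del\MM|\lesssim\MM^{1/2}$. The same holds for $\AA(F)$. We conclude by iterating from $X^0$.
\end{proof}

All approximate solutions below are Lipschitz. Hence all our solutions have Lipschitz constants bounded by a power of $R$.

\begin{Lem}\label{L-Pert}
Let $X$ be a solution of size at most $P$, with gauge $\omega\le\Omega$ and constant at most $\frac1{20}$. Let $f$ be supported in $\KK$, with $U_0+f\ge0$, $\NN(|f|e^A)\le P$ and $\NN(fe^A)+\NN(\omega fe^A)\le\eta_2$. Assume that $\eps=\Omega^2(\eta_1+P^2\eta_2)$ is at most a negative power of $R$. Then any data
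$$
\big(W_0(1+O(\eta_1)),\ (U_0+f)(1+O(\eta_1))\big)
$$
have a solution $X+O(\eps)$, with gauge $\omega$ and constant increased by $O(\eps)$.
\end{Lem}

\begin{proof}
Take $X^0=X$ with the new data. By Lemma \ref{L-Ker} and (\ref{Gauge}), both $\Psi$ and the left hand side of (\ref{Gauge}) change by $O(\Omega\eta_1+\Omega P^2\eta_2)$. Apply Lemma \ref{L-Shadow}.
\end{proof}

We shall join solutions on adjacent intervals, moving a part of $W$ into $U$ at the junction. Afterwards we return that part to $W$, which only improves (\ref{Gauge}). If the two gauges are $\omega_1$ and $\omega_2$, then $\omega_1$ followed by $R^3(\sup\omega_1)\omega_2$ is a gauge on the union. Its constant exceeds the larger of the two constants by at most $R^{-3}$.

\section{Random superpositions}\label{S-Random}

Let $G(z,\vk)\ge0$ be supported in $z\in\KK$, with a \textit{mark} $\vk$ in a bounded set. We use the translation invariant norm
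$$
N(G)=\sup_{t,x_\perp}\int\sup_{y_1,v_1,\vk}|G(y_1,x_\perp-tv_\perp,v_1,v_\perp,\vk)|\,\dee v_\perp\,,
$$
which dominates $\mu$. Let $m,\delta>0$, and let $f_\vk(t,z)\ge0$ be Lipschitz functions. We assume that, for some $Q$,
$$
N(G)\le Q\,,\quad m\ge\delta^2/Q\,,\quad f_\vk+|\del_\parallel f_\vk|\le Q\delta^{-2}\mathbf 1_{|y_\perp|+|v_\perp|\le Q\delta}\,,
$$
and that $\delta\ll(Q+\|G\|_{W^{1,\infty}})^{-1}$.

Divide the lines into \textit{cells}, according to a grid of side $\delta^{2/3}$ in the variable $(y_\perp-v_\perp,v_\perp)\in\R^4$. Let $G^\circ$ be $G$ set to zero within $\delta^{5/6}$ of the walls of the grid. Since $t\ge0$, one has $N(G-G^\circ)\le\delta^{1/7}$. In each cell, independently, choose at most one point $(z_i,\vk_i)$, with density $G^\circ/m$. This is possible, as the mass of this density in a cell is at most $\delta^{1/2}$. We call this a \textit{sample} of $G$, and we set
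$$
f_i=f_{\vk_i}(t,\cdot-z_i)\,,\qquad f=\sum_if_i\,,\qquad\bar f=\frac1m\int G(\cdot,\vk)*f_\vk\,\dee\vk\,.
$$
The expectation of $f$ is at most $\bar f$, and differs from it by $O(\delta^{1/8})$ in the norm $N$. The \textit{own term} of a line is the $f_i$ sampled in its cell, if there is one. Because of the walls, on a line with $|v_1|\lesssim1$ every other term satisfies
\begin{equation}\label{Far}
\int\langle v\rangle\mu(f_i)\,\dee t\le\delta^{1/7}\,.
\end{equation}

\begin{Lem}\label{L-Sample}
Each of the following holds with probability at least $1-1/R$.

\smallskip\noindent
(a) Let $Y_\alpha(z,\vk)$ be given, with $|Y_\alpha|\le\eps$, where $\alpha$ ranges over polynomially many bounded sets of fixed dimension, on which $Y_\alpha$ has Lipschitz constant polynomial in $R$. Then for all $\alpha$
$$
\Big|\sum_iY_\alpha(z_i,\vk_i)-\frac1m\int Y_\alpha G^\circ\Big|\lesssim\eps+\Big(\frac\eps m\int|Y_\alpha|G\Big)^{1/2}\,.
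$$

\noindent
(b) One has $N(f)+N(\del_\parallel f)\lesssim Q^C$.

\smallskip\noindent
(c) On every line, and on a given time interval,
$$
\sum_{i\ne j}\int\BB_+(f_i,f_j)\,\dee t\lesssim\sup_tN(\bar f(t))\int\CC f\,\dee t+\delta^{1/8}\,.
$$
\end{Lem}

\begin{proof}
For (a), apply Bernstein's inequality, with failure probability $e^{-(\ln R)^2}$, on a net of polynomial cardinality. For (b), apply (a) to the number of $i$ whose transverse position at time $t$ is within $O(Q\delta)$ of $x_\perp$. The mean of this number is $O(Q^4)$.

For (c), it suffices again to treat a net of lines. Order the cells, starting with that of the line, and set $Y_i=\int\BB_+(f_i,\sum_{j<i}f_j)\dee t$. By (\ref{Far}), one has $Y_i\le\delta^{1/8}$ as long as the partial sum satisfies (b), and we stop when it does not. Then $\exp(\delta^{-1/8}\sum(Y_i-2\mathbb E[Y_i|\text{past}]))$ is a supermartingale. The conditional expectations add up to at most $\int\BB_+(\bar f,f)\dee t$, and Lemma \ref{L-Ker} concludes.
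\end{proof}

We use this lemma a bounded number of times for each sample, and fix a realization for which all conclusions hold. When (a) is applied to time integrals, $\alpha$ is a segment in space-time, parametrized by arc length, which covers arbitrarily fast lines. The own term may be left out, and this changes the mean by $O(Q^C\delta^{1/2})$.

Applying (a) to integrals over planes gives the following. Let $\phi(t,z)$ be a given weight, with the same regularity as a gauge. At the times when $\mu(f_\vk)\le\eps$ for all $\vk$, and $N(\bar f)\le P$,
\begin{equation}\label{Dilute}
\NN(\phi(f-\bar f))\lesssim\|\phi\|_\infty\big(\eps+\sqrt{P\eps}+\delta^{1/8}\big)\,.
\end{equation}
If moreover each $f_\vk$ has mass $m$ and is supported in $|z|\lesssim\kappa$, then
\begin{equation}\label{Mean}
N\Big(\bar f-\int G\,\dee\vk\Big)\lesssim\kappa N(\del_\parallel G)+\delta^{1/2}\,.
\end{equation}

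\section{Absorbers}

Let $e_s=(-se_1,e_1)$, so that the line $z+\vt e_s$ meets $z$ at time $s$ with relative speed $\vt$. Fix a smooth probability density $\psi_0$ on $[1,2]$. For a function $g$ of $z$, define $\WW_sg=\int g(\cdot-\vt e_s)\psi_0(\vt)\dee\vt$. Define $\PP_sg$ by its value at time $s$,
$$
\PP_sg(x,v)=\iint g(x,u)\psi_0(\vt)\frac2{\pi\vt}\,\delta_0\big((u-v)\cdot(u+\vt e_1-v)\big)\,\dee u\dee\vt\,.
$$
Thus $\WW_sg$ gives each particle of $g$ a collision partner at time $s$, and $\PP_sg$ is the distribution of the products. At that time
\begin{equation}\label{PW}
\int(g+\WW_sg-\PP_sg)\,\dee v=0\,,\qquad|\PP_sg|\lesssim\CC g\,,
\end{equation}
where the bound follows by integrating first in $\vt$.

\subsection{A single absorber}

Write $x=(x_1,\delta Y)$ and $v=(v_1,\delta p)$, and let $|\cdot|_\delta$ be the maximum norm in the rescaled coordinates. Let $\varphi$ be a smooth even probability density on $[-1,1]$. Let $\chi_0$ be a smooth cutoff, equal to $1$ on $[0,100]$ and to $0$ beyond $200$. An \textit{absorber} centered on the line $z=0$ at time $0$ is
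$$
k(z)=\frac K{2\pi|c|\ell\sigma\delta^2}\,\varphi\Big(\frac{v_1-c}\sigma\Big)\varphi(p_2)\varphi(p_3)\varphi\Big(\frac\tau\ell\Big)\chi_0\Big(\frac{|Y_\tau|}b\Big)\,,\qquad b=w\ell\,.
$$
Here $\tau=-y_1/v_1$, and $\delta Y_\tau$ is the transverse position at time $\tau$. The parameters satisfy $1\le K\lesssim1$, $V\le|c|\le30V$, $\sigma\le1$, and $\delta\ll\ell^2\le w$, with $w$ small. Other centers are obtained by translation in $z$ and $t$. The \textit{core} and the \textit{shadow} of $k$ are
$$
\{|y|_\delta\le10b,\ |v|_\delta\le10w\}\quad\hbox{and}\quad\Pi=\{|y|_\delta\le\ell,\ |v|_\delta\le\sqrt w\}\,.
$$
We fix a smooth cutoff $\chi$, equal to $1$ on $\Pi$ and supported in $2\Pi$.

\begin{Lem}\label{L-Abs}
(a) The mass of $k$ is $O(\delta^2b^2)$. One has $\int\sup_x\mu(k)\dee t\lesssim1/\sigma$, and $\mu(k)\lesssim b/(\sigma r^2)$ when $|t|+|x|\ge r\ge\sqrt\ell$.

\smallskip\noindent
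(b) On $2\Pi$, one has $\int\AA(k)\dee t\le K+1$ and $\int|t|\AA(k)\dee t\lesssim\ell$. On the core, $\int_{|t|\le2\ell}\AA(k)\dee t\ge K-1$.

\smallskip\noindent
(c) Outside $\Pi$, one has $\int(\AA(k)+\CC k)\dee t\lesssim\sqrt w/\sigma$.

\smallskip\noindent
(d) On every line, $\int\BB_+(k,k)\dee t\lesssim w/(\sigma^2\ell)$.

\smallskip\noindent
(e) If $|s|\ge\sqrt\ell$, then $\mu(\WW_sk)\lesssim w/(\sigma|s|)$ at all times.
\end{Lem}

\begin{proof}
On the support, $|t-x_1/v_1|\le\ell$ and $|Y-x_1p/v_1|\le200b$. In particular $|x|_\delta\lesssim b+|x_1|$, and $\ell+|t|$ is comparable to $\ell+|x_1|$. At a given point, $v_1$ ranges over an interval of length $O(\ell/|x_1|)$. For each $v_1$, $p$ ranges over a disc of radius $O(b/|x_1|)$. Hence
$$
\rho(k)\lesssim\frac{b^2}{\ell(b+|x|_\delta)^2}\,,\qquad\mu(k)\lesssim\frac b{\sigma(b+|x|_\delta)(\ell+|x|_\delta)}\,.
$$
This gives the bounds on $\mu$ in (a), and the mass is computed directly.

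Along a line of velocity $u$, one has $|u_1-v_1|\dee t=|v_1|\dee\tau$. So on $2\Pi$, up to a factor $1+O(\delta)$, $\int\AA(k)\dee t$ is $K$ times an average of $\chi_0(|Y_\tau|/b)$, to which only $|t|\le2\ell$ contributes. On the core this cutoff equals $1$. This proves (b).

Next, $\int\rho(k)\dee t\lesssim w/|u|_\delta$. If $|u|_\delta\le\sqrt w$ and $|y|_\delta\ge\ell$, then $|x|_\delta$ is comparable to $|y|_\delta$ and $|t|\lesssim|y|_\delta$ on the support, so that $\int\rho(k)\dee t\lesssim w^2$. If $|u|_\delta\le1$, then $\CC k\lesssim\rho(k)$ and $\BB_+(k,k)=0$. If $|u|_\delta\ge1$, then $\int\mu(k)\dee t\lesssim w/\sigma$ and $\int\mu(k)^2\dee t\lesssim w/(\sigma^2\ell)$. This proves (c) and (d).

Finally, $\WW_sk\lesssim\int k\,\dee v_1$ at time $s$, where $|\del\tau/\del v_1|\gtrsim|s|$. Therefore
$$
\mu(\WW_sk)(t)\lesssim\frac1{\sigma\ell|s|}\int\min\Big(1,\frac{b^2}{(\tau-t)^2}\Big)\dee\tau\lesssim\frac w{\sigma|s|}\,.\qedhere
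$$
\end{proof}

\subsection{Adding absorbers to a solution}

All absorbers will be used where $t$, $|x|$ and $|v_\perp|$ are so small that $\frac12\le\theta\le2$ and $d\le1$ in (\ref{Lin}), whenever $|\mathbf a_1|\ge V$.

Let $X$ be a solution on $I=[s_0,s_1]$ of size at most $P$, with $W\ge\frac12\MM$ and $\Gamma\le\frac1{50}$. Assume that its gauge is independent of $t$, with constant at most $\frac1{40}$. Let $k=\sum k_i$ come from a sample with
$$
N(G)\le P\,,\qquad m=\delta^2b^2\ell^{-1/4}\,,\qquad w\ll1/P\le\sigma\,.
$$
Each $k_i$ is an absorber, or a pair of absorbers with centers at least $1/P$ apart and disjoint sets $3\Pi$. Its central time $t_i$ is at distance at least $1/P$ from the ends of $I$. Let $\chi$ now denote the sum of the cutoffs, and let $S$ be the set of lines whose speed is within $1$ of that of a shadow. We make three assumptions.

\smallskip\noindent
(A1) The speeds of $k$ are at distance at least $V$ from those of $S$. On $S$, one has $U=0$ and $W\le2\MM+J$ with $\NN(J)\le1/R$. On the sets $3\Pi$, one has $e^K\delta^2W\le\ell^{20}$.

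\smallskip\noindent
(A2) Either $w=\ell^2$, or $W\ge\ell^{-3}$ for $|t-t_i|\le1/P$ on each line of the cell of $k_i$ which then meets one of its absorbers, with speed within $2\sigma$ of that absorber's mean speed.

\smallskip\noindent
(A3) If $z\in\operatorname{supp}k_i$ and $z'$ have speeds within $3$ of each other, then $e^{A(t,z')-A(t_i,z)}\lesssim1$.

\begin{Lem}\label{L-Add}
Let $g=\sum k_ie^{-A(t_i)}$ and $\eps=w^{1/100}$. There is a solution $\tilde X$ on $I$ with data $(W_0-\PP_{s_0}g,\,U_0+g+\WW_{s_0}g)$ such that
$$
\tilde A=A+a+O(\eps)\,,\qquad\tilde W=qe^aW(1+O(\eps))\,,\qquad\tilde\Gamma\le\Gamma+2\cdot10^{-3}\,.
$$
Here $a$ is $\chi\int_{s_0}^t\AA(k_i)+O(\eps)$, with $k_i$ the own term, and $\max(e^{-a},0.9)\le q\le1.1$. Where $\chi=0$, one has $a=0$ and $q=1$. On lines where $W\ge\Lambda$ for $t\ge t_i-1/P$,
\begin{equation}\label{q}
|q-1|\lesssim\eps+\Lambda^{-1}\Big(1+\int_I\BB_+(F,F)\,\dee t\Big)\,.
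\end{equation}
The new solution has size at most $\ell^{-C}$. Its gauge is independent of $t$, with constant at most the larger of the old constant and $\sup\tilde\Gamma$, plus $O(\eps)$. Finally, $\NN(\WW_{s_0}k)\le\eps$ and $N(\mathbf 1_{\cup3\Pi}\sup_t\tilde W)\le\ell^{10}$, and $\NN(k)\le\eps$ at time $s_0$ and after $s_1$.
\end{Lem}

\begin{proof}
Set $\eps_1=P^Cw^{1/8}$. By Lemma \ref{L-Abs} (a), $N(\bar k)\lesssim P\ell^{1/4}\le\eps_1$, and this also holds for each fixed mark. The bounds on $\NN(k)$ and $\NN(\WW_{s_0}k)$ follow from (\ref{Dilute}). By (\ref{PW}), $\PP_{s_0}g\lesssim\eps_1$. At most $O(P\ell^{-6})$ sets $3\Pi$ lie above a point $(t,x_\perp)$, so (A1) gives the bound on $\mathbf 1_{\cup3\Pi}e^KW$.

By Lemmas \ref{L-Sample} (a) and \ref{L-Abs} (c), the terms other than the own term contribute $O(\eps_1)$ to $\int(\AA(k)+\CC k)\dee t$. We claim that
\begin{equation}\label{kk}
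\int_I\BB_+(k,k)/W\,\dee t\lesssim\eps_1\quad\hbox{on every line.}
\end{equation}
The terms $i\ne j$ are covered by Lemma \ref{L-Sample} (c). The diagonal terms other than the own term are each $O(\delta^{1/8})$. Their mean is $O(\eps_1)$, since $\BB_+(k_i,k_i)\lesssim\sup_x\mu(k_i)\,\CC k_i$. For the own term, use Lemma \ref{L-Abs} (d) and (A2). Times $|t-t_i|\ge1/P$, and the interaction of the two absorbers of a pair, are covered by Lemma \ref{L-Abs} (a).

Let $\tilde k=ge^A$, so that $\tilde k\lesssim k$ and $e^A\WW_{s_0}g\lesssim\WW_{s_0}k$ by (A3). Define $a=\chi\int_{s_0}^t\AA(\tilde k)$. It has the stated form by Lemma \ref{L-Abs} (b), because $|\tilde k-k_i|\lesssim P|t-t_i|k_i$ on the support of $k_i$.

Where $\chi>0$, the planes on which $F$ is integrated in $\BB_+(\tilde k,F)$ meet the compactly supported part of $F$ only within $S$. Since $\AA(\tilde k)\ge2\pi V\rho(\tilde k)$, (\ref{Lin}) and (A1) give the essential sign condition
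\begin{equation}\label{Sign}
2\BB_+(\tilde k,F)\le\Big(\frac{280}V\MM+O(1/R)\Big)\rho(\tilde k)\le\tfrac12\cdot10^{-3}\MM\AA(\tilde k)\,.
\end{equation}
Define $W^0=qe^aW$ by $q(s_0)=1$ and
$$
\del_tW^0=W^0(\AA(F)+\del_ta)-\BB_+(F,F)-2\chi\BB_+(\tilde k,F)\,.
$$
Equivalently,
$$
\del_tq=(q-e^{-a})\del_t\Gamma-2\chi e^{-a}\BB_+(\tilde k,F)/W\,.
$$
By (\ref{Sign}), the last term is at most $\frac12\cdot10^{-3}(\MM/W)e^{-a}\del_ta$. This yields $q\ge e^{-a}$, the other bounds on $q$, and (\ref{q}).

Take $X^0=(A+a,\Gamma-\ln q)$ with the new data. The estimates above and Lemma \ref{L-Ker} show that its residual is $O(\eps_1)$, after increasing $C$. Let $\tilde\chi$ equal $1$ on the sets $2\Pi$ and vanish outside the sets $3\Pi$. We take $\omega+w^{-1/50}\tilde\chi$ as the new gauge. The contribution of $\omega$ to (\ref{Gauge}) increases by $O(\eps_1)$ where $\chi=0$, and by $O(P^C)$ elsewhere. That of $\tilde\chi$ is $\tilde\chi(\Gamma-\ln q)+O(\eps_1)$, since $\NN(\tilde\chi F^0)\le\ell^{10}$. Lemma \ref{L-Shadow} concludes.
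\end{proof}

\section{Annihilators}

Take parameters $\delta\ll\ell\ll w\ll1/\Theta\ll1/L$ and $\vt\in[1,2]$. Let
$$
\alpha(s)=\big(L^{-1}+\tfrac\pi2-\arctan s\big)^{-1}\,,
$$
which solves $\alpha'=\alpha^2/(1+s^2)$. Let $\chi_1$ be a smooth even cutoff, equal to $1$ on $[-3,3]$ and supported in $[-4,4]$. Let $a_\pm$ solve
$$
\del_sa_\pm(s,\xi)=\frac{a_\pm(s,\xi)\,a_\mp(s,\xi\pm2s)}{1+s^2}\,,\qquad a_\pm(0,\xi)=\alpha(0)\chi_1(\xi/L)\,.
$$
By comparison, the solution is global and $0\le a_\pm\le\alpha(s_+)\le L$. The function $\beta(s)=\alpha(s_+)/(1+s^2)$ has integral at most $C\ln L$, so $|\del_\xi a_\pm|\le L^C$. The solution is constant in $s$ for $|s|\ge4L$. By finite speed of propagation, $a_\pm(L,\xi)=\alpha(L)\ge L/2$ for $|\xi|\le L$. Hence the mass grows by a factor at least of order $L$.

Consider two lines meeting at time $t_a$ with relative velocity $\vt e_1$. In their center of mass frame, write
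$$
t=t_a+\ell s\,,\quad x=(\tfrac12\vt\ell\Xi,\delta\ell Y)\,,\quad v=(\tfrac12\vt(\pm1+u),\delta p)\,.
$$
Lines are then given by $\Xi=\xi+(\pm1+u)s$ and $Y=Y_0+ps$. Fix a unit vector $e\in\R^2$. The \textit{annihilator} is $h=h_++h_-$, where
$$
h_\pm=\frac{a_\pm(s,\xi)}{\pi^2\vt^2\ell\delta^2}\,\frac{\varphi(u/w)}w\,\Theta\,\psi_0\big(\Theta(1-|Y_0-\Theta\xi^2e|^2-|p\mp2\Theta\xi e|^2)\big)\,.
$$
The terms in $\Theta\xi$ place the two beams along the two rulings of the surface $Y=\Theta(\Xi^2-s^2)e$. Each beam has mass $m\gamma(t)$. Here $m$ is of order $\delta^2\ell^2L^2$, $\gamma$ increases from $O(1/L)$ to $1$, and neither depends on $\vt$.

\begin{Lem}\label{L-Ann}
(a) One has $\rho(h)\le C\beta(s)/\ell$ and $\mu(h)\le\Theta^4/(w\ell(1+s^2))$.

\smallskip\noindent
(b) On the support of $h$, for $t'<t$, $\int_{t'}^t\AA(h)=\ln(h(t)/h(t'))+O(\Theta^{-1/3})$.

\smallskip\noindent
(c) If the speed of a line differs by at least $r\ge1/L$ from both central speeds, with $r\le1$, then $\int\langle v\rangle\rho(h)\dee t\lesssim L^3(\Theta r)^{-1/3}$.
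\end{Lem}

\begin{proof}
At a given point, $u$ determines $\xi$. Set $\tilde Y=Y-\Theta(\xi^2\pm2\xi s)e$ and $\tilde p=p\mp2\Theta\xi e$. Then
$$
|\tilde Y-s\tilde p|^2+|\tilde p|^2=(1+s^2)\Big|\tilde p-\frac{s\tilde Y}{1+s^2}\Big|^2+\frac{|\tilde Y|^2}{1+s^2}\,.
$$
So the integral of $\Theta\psi_0(\cdots)$ in $p$ is at most $\pi/(1+s^2)$. It equals this value if $|\tilde Y|^2\le(1-2/\Theta)(1+s^2)$, and it vanishes if $|\tilde Y|^2\ge1+s^2$. This bounds $\rho(h)$. For $\mu(h)$, note that $p$ ranges over a disc of radius $C\Theta L^2/\langle s\rangle$.

In (b), a beam contributes $O(wL)$ to its own loss rate. The other beam is met only for $|s|\le5L$. There $\tilde Y=Y-\Theta(\Xi^2-s^2)e+O(w\Theta L^2)$ for both beams. Along a line of $h_\pm$, therefore,
$$
\ell\AA(h_\mp)=\frac{a_\mp(s,\xi\pm2s)+O(wL^C)}{1+s^2}\,,
$$
unless $|\tilde Y|^2\ge(1-3/\Theta)(1+s^2)$. Write $s=\tan\phi$ and $\tilde Y=\tilde Y_0+s\tilde p$. The exceptional case forces $|\tilde p\cos\phi-\tilde Y_0\sin\phi|^2\le3/\Theta$. This quadratic form has trace close to $1$, so the exceptional set of $\phi$ has measure $O(\Theta^{-1/2})$. It contributes $O(L\Theta^{-1/2})$, which proves (b).

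In (c), the transverse part of the arc length is negligible, as $\delta\ll\ell$. We integrate $\ell\rho(h)$ against arc length in the $(s,\Xi)$ plane. Outside the disc of radius $r_1=(\Theta r)^{1/3}$, one has $\ell\rho(h)\lesssim L^3/(s^2+\Xi^2)$, which contributes $O(L^3/r_1)$. Inside, the support satisfies $|Y\cdot e-\Theta(\Xi^2-s^2)|\lesssim r_1$. Along the line, this expression is a quadratic polynomial with leading coefficient $\gtrsim\Theta r$ in absolute value. The relevant length is thus $O(1/r_1)$.
\end{proof}

\section{The inductive step}

Fix $t_1<T$ small in terms of $\MM$, and set $t_n=2^{1-n}t_1$. We say that $(\mathrm H_n)$ holds with parameter $R\ge1/t_n$ if there is a function $g\ge0$ with the following properties.

\smallskip\noindent
(i) One has $\|g\|_{W^{1,\infty}}\le R$, $\|g\|_{L^1}\ge1/R$ and $\PP_{t_n}g\le10^{-3}\MM$. On the support of $g$, $(-1)^nv_1\in[V,13V]$ and $|y|+|v_\perp|\le200V(2t_1-t_n)$.

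\smallskip\noindent
(ii) There is a solution on $[t_n,T]$ with data $(\MM-\PP_{t_n}g,\,g+\WW_{t_n}g)$, having a gauge $\omega\le R$ with constant at most $\frac1{20}-\frac1R$. It satisfies $e^A\le R$ and $(\frac12+\frac1R)\MM\le W\le F\le R\MM$, and $F\le(2-\frac1R)\MM$ outside $\KK$. The Lipschitz constants of $X$ in $z$ and of $\omega$, and the number of pieces of $\omega$, are at most $R$.

\smallskip
We extend $F$ by $\MM$ for $t<t_n$, and set $\|f\|_*=\int\sup_t|f(t,z)|\,\dee z$.

\begin{Prop}\label{P-Step}
There are $R_*$ and $C_*$, independent of $n$, such that $(\mathrm H_n)$ with parameter $R\ge R_*$ implies $(\mathrm H_{n+1})$ with parameter $R^{C_*}$. The new solution $F'=W'+U'$ satisfies
$$
\|U'\|_*\le1/R\,,\qquad\|F'-F\|_*\lesssim\|U\|_*+1/R\,.
$$
For $t\ge t_n$, one has $W'\ge(1-R^{-2})W$ and $\|W'(t)\|_\infty\ge R$.
\end{Prop}

The proof replaces $g+\WW_{t_n}g$ by the output of annihilators. It uses three \textit{blocks} of absorbers. Blocks 1 and 2 make $W$ large wherever the annihilators have a large gain term. Block 3 creates the input of the annihilators from the background. We choose the parameters in the order
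\begin{gather*}
R^{-1}\gg\eta\gg\kappa_1\gg\ell_1\gg w'_1\gg\ell'_1\gg\kappa_2\gg\ell_2\gg w'_2\gg\ell'_2\\
\gg L^{-1}\gg\Theta^{-1}\gg\delta_1\gg\delta'_1\gg\ell_a\gg\kappa_3\gg\ell_3\gg w'_3\gg\ell'_3\\
\gg\Lambda_2^{-1}\gg\delta_2\gg\delta'_2\gg\delta_a\gg\delta_3\gg\delta'_3\gg\varsigma\,,
\end{gather*}
and we set $\Lambda_1=(\delta'_1)^{-3/2}$ and $w_a=(\delta'_1)^{5/4}$. The times are
$$
\tau_j=(1+\tfrac j{10})t_{n+1}\,,\qquad t_b=t_n-2\ell_a^{1/4}\,,\qquad t_a=t_n-\ell_a^{1/4}\,.
$$
Blocks 1, 2 and 3 act at the times $(\tau_1,\tau_2)$, $(\tau_6,\tau_7)$ and $(\tau_3,\tau_4)$ respectively. Block $j$ uses the speeds $c=(-1)^{n+1}(4j-2)V$ and $c'=(-1)^{n+1}4jV$. These six speeds are far from each other and from those of $g$.

\subsection{Construction of a block}\label{SS-Block}

A \textit{pair} $(z,\vt)$ consists of the line $z$ and its \textit{twin} $z+\vt e_{t_a}$. For a density $G$ of pairs, let $[G]$ be the sum of the distributions of the two lines, and let $\del_\parallel$ include $\del_\vt$. For $t\in[t_b,t_n]$, set
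$$
\PP[G](t,x,v)=\iint G(z,\vt)\frac2{\pi\vt}\,\delta_0\big((u-v)\cdot(u+\vt e_1-v)\big)\,\dee u\dee\vt\,.
$$
Here $z$ has velocity $u$, longitudinal position $x_1$ at time $t_a$, and transverse position $x_\perp$ at time $t$. The argument of $\delta_0$ has gradient bounded below in $(u_1,\vt)$, so $|\PP[G]|\lesssim N(G)$. For $G_0=g\psi_0$,
\begin{equation}\label{G0}
[G_0]=g+\WW_{t_n}g+O(\eta)\,,\qquad\PP[G_0](t,y+tv,v)=\PP_{t_n}g(z)+O(\eta)\,.
\end{equation}

A block starts from $G$ with $N(G)+N(\del_\parallel G)\le P$, where $\kappa\ll1/P$. We drop its index and call its times $\tau<\tau'$. A \textit{profile} is a smooth product bump with the stated mass and half-widths, centered at a sampled pair. All marks are given smooth densities.

\smallskip
\textit{First sample.} Put $w=\ell^2$, $b=\ell^3$ and $m=\delta^2b^2\ell^{-1/4}$. To a sampled line we attach a \textit{sheet}. This is a line with the same transverse components, meeting it at time $\tau'$, with speed drawn from $[c',c'+1]$. The relative speed of the sheet is a mark.

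On the sheet, at time $\tau$, we center an absorber with parameters $\ell,w,\delta$, with $\sigma=1$, $K=\ln(1/\delta)$ and relative speed $c-c'$. We add its translate by $\vt e_{t_a}$. The profile has mass $m$. Its widths are $\kappa$ in $y_1$ and $v_1$, $b$ in $\vt$, $\delta w$ in $v_\perp$, and $\delta b$ in the transverse position at time $\tau$.

At times later than $\tau+t_{n+1}/20$, the transverse velocities of a profile at a given point fill an area $O(R^2\delta^2b^2)$. Hence both of its line distributions have $\mu\lesssim R^2\ell^{7/4}\kappa^{-2}$. The conic $(u_1-v_1)(u_1+\vt-v_1)=\text{const}$ has length $O(\sqrt b)$ in a strip of width $2b$ in $\vt$. So a profile contributes $O(R^2\ell^{1/4}\kappa^{-2})$ to $\PP$.

\smallskip
\textit{Second sample.} We now sample the sum of these profiles, with $b'=w'\ell'$ and $m'=(\delta'b')^2(\ell')^{-1/4}$. A line of a first profile crosses the longitudinal position of its sheet at a time $\tau'+O(\kappa)$. We give it two marks: a time $t_i$ within $b/(100V)$ of this crossing, and a number $c_i$ within $b$ of the speed of the sheet relative to the line. By Lemma \ref{L-Sample} (b), the marked density and its $\del_\parallel$ derivatives have norm $N$ at most $\ell^{-C}$.

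On the sampled line, at time $t_i$, we center an absorber with parameters $\ell',w',\delta'$, with $\sigma=b$ and relative speed $c_i$. We add its translate by $\vt e_{t_a}$. The second profile has mass $m'$. Its widths are $(b',\delta'b')$ in the position at time $t_i$, $(w',\delta'w')$ in velocity, and $b'$ in $\vt$. Its lines and their twins lie in the two cores shrunk by a factor $5$. After $\tau'+t_{n+1}/20$, it contributes $O(R^3(\ell')^{3/4}(w')^{-2})$ to $\mu$ and to $\PP$.

\smallskip
Let $G'$ be the sum of the second profiles. We apply (\ref{Dilute}), (\ref{Mean}) and Lemma \ref{L-Sample} (a) to both samples. For given weights $\phi$, and after $\tau'+t_{n+1}/20$, this gives
\begin{equation}\label{Block}
\NN(\phi([G']-[G]))\le\sqrt\kappa\,\|\phi\|_\infty\,,\qquad|\PP[G']-\PP[G]|\le\sqrt\kappa\,.
\end{equation}
Moreover $N(G')+N(\del_\parallel G')\le(\ell')^{-C}$.

We add the first absorbers to the current solution, and then the second ones, by Lemma \ref{L-Add}. For the first ones, (A2) holds because $w=\ell^2$. Assumption (A3) holds because no shadow has a speed near $c$, so that $A$ is bounded there.

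The second absorbers travel with the sheets. Indeed, the lines in (A2) have speed within $4b$ of that of a sheet or of its twin. At time $\tau$ they are at $|\cdot|_\delta$ distance at most $5b$ from it, and their relative transverse velocity is at most $2\delta w$. They therefore lie in the core of a first absorber, where $W\gtrsim1/\delta$ after time $\tau+2\ell$. This gives (A2). It also gives (A3), since $e^A\lesssim1/\delta$ at speeds near $c'$, while $e^{A(t_i)}\gtrsim1/\delta$ on these cores.

Assumption (A1) follows from the separation of the speeds and from the bound on $\mathbf 1_{\cup3\Pi}\tilde W$ at earlier steps. Only its last inequality, for the second absorbers, remains to be checked in each block.

\subsection{Blocks 1 and 2}

Start from the solution $\MM$ on $[t_{n+1},t_b]$. Apply block 1 to $G_0$, obtaining $G_1$, and block 2 to $G_1$, obtaining $G_2$. The second absorbers of block $j$ have $K=\ln\Lambda_j$. This is allowed by (A1), since $\Lambda_1(\delta'_1)^2$ and $\Lambda_1\Lambda_2(\delta'_2)^2$ are small enough. Let $\OO_j$ be the union of their cores, so that $\OO_2\subset\OO_1$.

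We obtain a solution of size at most $P_2=(\ell'_2)^{-C}$ such that
\begin{equation}\label{State}
(1-\eta)\MM\le W\le(1+\eta)\MM+J\,,\qquad N(J)\le\eta\,.
\end{equation}
On $\OO_1$, $W$ is of order $\Lambda_1$ for $\tau_3\le t\le\tau_5$, and at least of that order later. On $\OO_2$, $W(t_b)$ is of order $\Lambda=\Lambda_1\Lambda_2$, and $e^{A(t_b)-A(\tau_5)}$ is of order $\Lambda_2$. The function $U(t_b)$ satisfies $\NN\le\eta$ at all later times.

Now sample $G_2$ with mark $\vt$. Attach to each pair an annihilator with parameters $L,\Theta,w_a,\ell_a,\delta_a$, taking for $m$ the final mass of one beam. Let $Z$ be the sum of the annihilators. As in (\ref{Mean}),
\begin{equation}\label{Zbar}
N(\bar Z(t)-\gamma(t)[G_2])\lesssim P_2w_a\,.
\end{equation}
For $|t-t_a|\ge\ell_a^{1/4}$, each annihilator has $\mu\le\ell_a^{1/3}$, and (\ref{Dilute}) applies. In particular $\NN(Z)\lesssim P_2/L$ for $t\le t_b$.

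By Lemmas \ref{L-Ker} and \ref{L-Shadow}, we may therefore add the term $U_1=Z(t_b)$ to our solution. This changes $X$ by $O(P_2^C/L)$ and preserves the properties above. We call this term the \textit{seed}. It is prescribed at the final time because the annihilators are very sensitive to their input.

\subsection{The interval $[t_b,t_n]$}

Let $\chi$ be a Lipschitz cutoff supported in $\OO_2$ and equal to $1$ on these cores shrunk by a factor $2$. On $\OO_2$, the annihilators other than the own one contribute $O(P_2\ell_a^{1/4})$ to $\int\AA(Z)\dee t$, by (\ref{Far}) and Lemma \ref{L-Sample} (a).

Consider a line with $\chi<1$. If it meets its own annihilator, then its speed differs from both central speeds by at least $b'_2$. By Lemma \ref{L-Ann} (c) and (\ref{Far}), every annihilator thus contributes $O(\Theta^{-1/4})$ to $\int(\AA(Z)+\CC Z)\dee t$. Write $\PP=\PP_{t_n}g$. We claim that, on such a line,
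\begin{gather}
\int\CC Z\,\dee t\lesssim\Theta^{-1/4}\,,\qquad\int\AA(Z)\,\dee t\lesssim\Theta^{-1/4}\ \hbox{ if }|v|\lesssim1\,,\label{Z1}\\
\int_{t_b}^t\AA(Z-\gamma\PP)=O(\eta)\,,\label{Z2}\\
\int_{t_b}^t\BB_+(Z,Z)=\gamma(t)\PP+O\big(\eta+\Theta^5w_a^{-1}\mathbf 1_{\OO_1}\big)\,.\label{Z3}
\end{gather}

Estimate (\ref{Z1}) follows from Lemma \ref{L-Sample} (a). In (\ref{Z2}), the same lemma, together with (\ref{Zbar}), (\ref{Block}) and (\ref{G0}), replaces $Z$ by $\gamma(g+\WW_{t_n}g)$. By (\ref{PW}),
$$
|\AA(g+\WW_{t_n}g-\PP)|\lesssim R(1+\ell_a^{1/4}|v|)
$$
on the present interval. This proves (\ref{Z2}), including for fast lines.

In (\ref{Z3}), collisions between different annihilators contribute $O(P_2\Theta^{-1/4})$, by Lemma \ref{L-Sample} (c) and (\ref{Z1}). The own annihilator contributes nothing, because of the gap in speed. Each other one contributes $O(\delta_a^{1/8})$, so it suffices to compute means.

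The terms $\BB_+(h_\pm,h_\pm)$ are supported within $O(w_a)$ of the lines of $Z$. This set lies in $\OO_1$, since $w_a/\delta'_1\ll b'_1$. Their mean is $O(P_2\Theta^4/w_a)$, by Lemma \ref{L-Ann} (a) and the bound $\BB_+(h_\pm,h_\pm)\lesssim\mu(h_\pm)\CC h_\pm$.

The integral of $2\BB_+(h_+,h_-)$ is a superposition, over collisions between the two beams, of twice the uniform probability measure on the collision sphere. In the rescaled variables, the weight of a collision is independent of $\vt$ up to a factor $1+O(w_a)$. By Lemma \ref{L-Ann} (b), the total weight up to time $t$ is $m(\gamma(t)+O(1/L))$. Fix a collision, at time $t'$, and integrate against $G_2$. The result is the integral defining $\PP[G_2](t',y+t'v,v)$, with longitudinal variables displaced by $O(w_a)$ and transverse ones by $O(\sqrt{\delta_a})$. These displacements cost $O(P_2w_a)$. Now (\ref{Block}) and (\ref{G0}) give (\ref{Z3}).

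\smallskip
With the state at time $t_b$ as data, we define an approximate solution by
$$
a=\chi\int_{t_b}^t\AA(Z)\,,\qquad A^0=a+\int_{t_b}^t\AA(\MM)\,,\qquad W^0=(W(t_b)-\gamma\PP)e^a\,.
$$
Here $e^a\le L^C$, and $N(\mathbf 1_{\OO_2}W(t_b))\le\delta'_2$. By (\ref{State}) and Lemma \ref{L-Ann} (b),
$$
F^0=\MM(1+O(\eta))-\gamma\PP+Z(1+O(\Theta^{-1/3}))+f\,,\qquad\NN(|f|)\lesssim\eta\,.
$$
The residual of $A^0$ is $O(\Theta^{-1/4})$ on $\OO_2$, by (\ref{Z1}) and the shortness of the interval. It is $O(\eta)$ elsewhere, by (\ref{Z2}).

For $\Gamma^0$ there are three cases. On $\OO_2$, one has $W^0\gtrsim\Lambda_2$ and $\BB_+(F^0,F^0)\le\ell_a^{-C}$, so the residual is $O(\ell_a^{1/4})$. On $\OO_1\setminus\OO_2$, one has $W^0\gtrsim\Lambda_1$, and (\ref{Z1}) and (\ref{Z3}) bound it by $O(\Theta^5(\delta'_1)^{1/4})$. Outside $\OO_1$, $W^0=W(t_b)-\gamma\PP$ is monotone in $t$. Integrating (\ref{Z3}) by parts gives
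$$
\int_{t_b}^t\frac{\BB_+(Z,Z)}{W^0}=-\ln\frac{W^0}{W(t_b)}+O(\eta)\,.
$$
By (\ref{Z1}), the rest of the gain term contributes $\int\AA(\MM)+O(\eta)$. So the residual is $O(\eta)$.

Let $B(t)$ be the integral of $\beta$ up to $s=(t-t_a)/\ell_a$, and set
$$
\omega=e^{C_1B(t)}+\Omega(1-\chi)\,,\qquad\Omega=L^{C_2}\,.
$$
On $\OO_2$, only the loss term of the own annihilator matters in (\ref{Gauge}). By Lemma \ref{L-Ann} (a), it is at most $(C/C_1)e^{C_1B}$. Elsewhere, the left hand side of (\ref{Gauge}) is at most $\Omega(3\nu(\MM)+3\cdot10^{-3})+O(L^{CC_1})$. If $C_1$ and then $C_2$ are large, $\omega$ is a gauge with constant $\frac1{40}$. The residual is $O(\eta\omega/\Omega)$, so Lemma \ref{L-Shadow} gives a solution $X^0+O(\eta)$.

\subsection{The interval $[t_n,T]$}

At time $t_n$, we move into $U$ the excess of $W$ over $(1+O(\eta))(\MM-\PP)$. The state becomes
$$
\big((\MM-\PP)(1+O(\eta)),\ Z(t_n)(1+O(\eta))+f\big)\,,\qquad f\ge0\,,\quad\NN(f)\lesssim\eta\,.
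$$
In the samples above, we use the weights $\phi=1$, $e^A$ and $\omega e^A$, where $A$ and $\omega$ come from $(\mathrm H_n)$. By (\ref{Dilute}), (\ref{Zbar}), (\ref{Block}) and (\ref{G0}),
$$
\NN\big(\phi(Z(t_n)-g-\WW_{t_n}g)\big)\lesssim R^2\eta\quad\hbox{for }t\ge t_n\,.
$$
Lemma \ref{L-Pert}, applied to the solution of $(\mathrm H_n)$, continues our solution up to time $T$ with errors $O(R^C\eta)$.

Joining the three intervals, we obtain a solution $X^*$ on $[t_{n+1},T]$. It has size at most $P_3=\ell_a^{-C}$, and a gauge $\omega^*\le L^C$ with constant at most $\frac1{20}-\frac1{2R}$. Its data have the form required in $(\mathrm H_{n+1})$, except for the seed.

\subsection{Block 3}

On $[t_{n+1},\tau_5]$ the seed is $O(Z(t_b)/\Lambda_2)$. We remove it there by Lemma \ref{L-Pert}, which changes $X^*$ by $O(P_2^C/\Lambda_2)$. We shall recreate it from $W$. Set
$$
\zeta=\frac{\Lambda e^{A^*(\tau_5)-A^*(t_b)}}{W^*(\tau_5)}\,,\qquad G=\zeta Z(t_b)\,.
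$$
The function $\zeta$ is of order $1$ on $\OO_2$. All absorbers and annihilators have the same axis $e_1$. Hence Lemma \ref{L-Sample} (b) and (\ref{Reg}), applied at each step on $[t_{n+1},t_b]$, give $|\del_\parallel X^*|\le P_3^C$ on that interval. Therefore $N(G)+N(\del_\parallel G)\le P_3^C$. It is essential that this bound does not involve $\Lambda_2$ or any later parameter.

We apply block 3 to $G$, on $[t_{n+1},\tau_5]$, without the variable $\vt$ and without twins. The second profile is replaced by
$$
\Lambda\Big(\exp\Big(\chi\int_\R\AA(k_i)\,\dee t\Big)-1\Big)\,,
$$
where $k_i$ is the second absorber and $\chi$ is its cutoff. For each mark, we choose $K$ so that this function has mass $m'$.

By Lemma \ref{L-Abs} (b), this profile and $\Lambda e^K$ are bounded by a constant times $m'$ divided by the volume of the core. Thus $\Lambda e^K(\delta'_3)^2\le(\ell'_3)^{-2}$, which gives the last inequality in (A1). The profile is supported in $2\Pi$, so it has $\mu\lesssim R^2(\ell'_3)^{3/4}(w'_3)^{-4}$ after $\tau_5$. Consequently the sum $G'$ of these profiles satisfies
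\begin{equation}\label{Seed}
\NN(\phi(G'-G))\le\sqrt{\kappa_3}\,\|\phi\|_\infty\quad\hbox{for }t\ge\tau_5\,.
\end{equation}
We take as weights, on $\OO_2$, the function $\phi=e^{A^*(t)-A^*(t_b)}/\zeta$ and its product with $\omega^*$.

The shadows of the second absorbers lie in $\OO_1$. Hence (\ref{q}) gives $q=1+O(\Lambda_1^{-1/2})$ on them. After block 3, the value of $W$ at time $\tau_5$ is therefore
$$
W^*(\tau_5)(1+G'/\Lambda)(1+O(\Lambda_1^{-1/2}))\,,
$$
apart from the excess on the shadows of the first absorbers. We move into $U$ the excess of $W$ over $W^*(\tau_5)(1+O(\Lambda_1^{-1/2}))$.

The seed of $X^*$ at time $\tau_5$ is $W^*(\tau_5)G/\Lambda$. Thus, up to relative errors $O(\Lambda_1^{-1/2})$, the new state differs from that of $X^*$ by $W^*(\tau_5)(G'-G)/\Lambda$ and by the small terms listed at the end of Lemma \ref{L-Add}. By (\ref{Seed}), Lemma \ref{L-Pert} applies to $X^*$ on $[\tau_5,T]$, with
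$$
\Omega=L^C\,,\qquad\eta_1=\Lambda_1^{-1/2}\,,\qquad\eta_2=P_3^C\sqrt{\kappa_3}\,.
$$
Joining the two intervals, we obtain the solution $F'$.

\subsection{End of the proof of Proposition \ref{P-Step}}

Let $g'$ be the sum of the six functions called $g$ in Lemma \ref{L-Add}. The data of $F'$ are $(\MM-\PP_{t_{n+1}}g',\,g'+\WW_{t_{n+1}}g')$. The support condition in (i) holds by construction, and $\PP_{t_{n+1}}g'\lesssim\eta$. The first sample is not empty, by (\ref{Block}) and $\|g\|_{L^1}\ge1/R$.

On $[t_n,T]$, the lower bound on $W$, the upper bound outside $\KK$, and the gauge constant have deteriorated by $O(R^{-3})$. Before $t_n$, they hold with room to spare. All other bounds in $(\mathrm H_{n+1})$ are fixed powers of $R$, with exponents independent of $n$.

The function $U'$ is $O(R)$ times the sum of the absorbers and their partners, so $\|U'\|_*\lesssim R\eta$. On $\OO_2$, one has $W'\gtrsim\Lambda_2$ for $t\ge t_n$.

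Finally, up to terms of norm $O(R^C\eta)$, $\sup_t|F'-F|$ is bounded by a constant times the sum of four functions. They are $\PP$, $U(T)$, and the amplified values at time $T$ of the seed and of its replacement. The first has mass $2\|g\|_{L^1}\le2\|U\|_*$. By the estimates in $\NN$ above, the other three have the same mass up to $O(R^C\eta)$. This bounds $\|F'-F\|_*$. \qed

\section{Relaxation in finite time: proof of Theorem \ref{T-Main}}

Let $R_1$ be large, and let $g$ be $R_1^{-1/2}$ times a fixed smooth bump with the support required in $(\mathrm H_1)$. Lemma \ref{L-Pert}, applied to $\MM$, gives $(\mathrm H_1)$ with $\|F_1-\MM\|_*+\|U\|_*\lesssim R_1^{-1/2}$. Proposition \ref{P-Step} then gives solutions $F_n$ with parameters $R_{n+1}=R_n^{C_*}$. Set $F_0=\MM$. The sum
\begin{equation}\label{Sum}
\sum_{n\ge0}\|F_{n+1}-F_n\|_*\ln R_{n+1}
\end{equation}
is finite, and tends to $0$ as $R_1\to\infty$. Let $F$ be the limit of $F_n$.

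On every line, $\int_0^T\AA(F_n)\dee t\le1+\ln R_n$. The gain and loss terms have the same integral, which is symmetric in their two arguments. Hence
$$
\|\BB_\pm(F_{n+1},F_{n+1})-\BB_\pm(F_n,F_n)\|_{L^1}\le4(1+\ln R_{n+1})\|F_{n+1}-F_n\|_*\,.
$$
Thus the collision terms converge in $L^1([0,T]\times\R^6)$. Each $F_n$ solves (\ref{Rev}) except for a jump at $t_n$, whose $L^1$ norm tends to $0$. So $F$ is a mild solution of (\ref{Rev}) with $F(0)=\MM$.

The bounds $F\ge\frac12\MM$, and $F\le2\MM$ outside $\KK$, pass to the limit. The weighted bound in (b) follows, because $\int\langle z\rangle^2\MM\AA(F)=\int F\AA(\langle z\rangle^2\MM)$ is finite. For $t\ge t_n$, one has $F\ge\frac12W_{n+1}$, so $\|F(t)\|_\infty\ge R_n/2$. Hence $F(t)$ is unbounded for every $t>0$.

Let $\Phi(r)=r\ln r-r+1$. Its Lipschitz constant on $[\frac12,R_{n+1}]$ is $\ln R_{n+1}$. By (\ref{Sum}), $\MM\Phi(F_n/\MM)$ converges in $L^1$, uniformly in $t$, to $\MM\Phi(F/\MM)$. The integral of the limit is therefore continuous in $t$, and at most $\eps$ if $R_1$ is large. By the conservation laws, this integral is $H[F(t)]-H[\MM]$.

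On $[t_n,T]$, $F_n$ lies between two multiples of $\MM$. It therefore satisfies the entropy identity \cite[Section 2.3]{BGGL}, with time reversed. Fatou's lemma gives the entropy inequality for $F$. It remains to return to the original direction of time, and to set $F=\MM$ for $t\ge T$. \qed

\section{Conclusion and perspectives}

For hard spheres, the answer to the Problem depends on the class of solutions. Among solutions bounded by a global Maxwellian, only global Maxwellians tend to equilibrium. Among solutions with finite entropy, others do, even in finite time, although their collision integral is integrable and they satisfy all the conservation laws.

Our solutions are unbounded from the start. We do not know whether a smooth initial state can behave in this way. By Theorem \ref{T-Uniq}, its solution would have to exceed every global Maxwellian. The construction also uses the fact that every trajectory, however fast, has small optical depth in $\MM$. This fails for global Maxwellians with large mass and on the torus, and in both cases the question remains open.

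\begin{appendix}
\section{Proof of Theorem \ref{T-Uniq}}

We work along lines, in the original direction of time. The function $q=\ln(\sup\MM/\MM)$ is a nonnegative collision invariant, and $\MM e^{q/2}$ is a global Maxwellian. The formula for the collision frequency in \cite[Section 2.2]{BGGL} gives
$$
\AA(\MM e^{q/2})\le C\langle t\rangle^{-4}(1+q)^{1/2}\le C\langle t\rangle^{-4}(q+n)/\sqrt n\quad\hbox{for all }n\ge1\,.
$$
Set $\lambda(t)=8Cn^{-1/2}\int_t^\infty\langle s\rangle^{-4}\dee s$, with $n$ so large that $\lambda\le\frac12$. Let $u=|F_1-F_2|/\MM$, and let $S\le2$ be the essential supremum of $ue^{-\lambda(q+n)}$. In a collision, all four values of $q$ are at most $q+q_*$. Integrating the equation from $t=+\infty$, we obtain
$$
u(t)\le4S\int_t^\infty e^{\lambda(q+n)}\AA(\MM e^{q/2})\,\dee s\le\tfrac12Se^{\lambda(t)(q+n)}\,.
$$
Hence $S=0$. \qed
\end{appendix}

\end{document}
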